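\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\def\G{\Gamma}
\def\s{\sigma}
\def\a{\alpha}
\def\e{\varepsilon}
\def\p{\partial}
\def\A{{\cal A}}
\def\SP{{\cal S}}
\def\HH{{\cal H}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\bbZ{{\mathbb Z}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Maximality of Harnack amoebas and the sharp remainder in the area inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amoeba of an algebraic curve with two imaginary normalized differentials, in particular the amoeba of a plane curve, is shown to lie inside a Harnack amoeba with the same polygon. The volume between the two Ronkin functions is bounded by an explicit function of the area deficit, which is best possible for every value of the deficit.
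\end{abstract}

\section{Introduction}

Let $P$ be a Laurent polynomial in two variables with a two-dimensional Newton polygon $\Delta$. Its amoeba $\A$ consists of the points $(\log|z_1|,\log|z_2|)$ with $P(z_1,z_2)=0$ \cite{gkz}. Its Ronkin function $\rho(x)$ is the mean of $\log|P|$ over the torus lying above $x\in\bbR^2$. This function is convex, and affine on each component of the complement of $\A$. The maximum $\tau$ of these affine functions is piecewise linear, and its corner locus is the spine of the amoeba. Passare and Rullg\aa rd \cite{pr} proved that
\begin{equation}\label{area}
|\A|\le \pi^2|\Delta|,
\end{equation}
where $|\cdot|$ denotes area. Mikhalkin and Rullg\aa rd \cite{mr} showed that equality singles out the simple Harnack curves.

Krichever \cite{kr} replaced $d\log z_1,d\log z_2$ by any two differentials with simple poles and imaginary periods on an algebraic curve. He defined $\A$, $\rho$ and $\Delta$ for such data $\SP$, proved (\ref{area}), and showed that equality holds exactly for the so-called Harnack data on $M$-curves. Generalized amoebas in higher dimensions were studied in \cite{el}, and Harnack data were applied to dimers in \cite{bbs}. For recent work on the case of equality in higher dimensions see \cite{ni}. As far as we know, there has been no result comparing an amoeba of non-maximal area with the extremal ones, even for plane curves.

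The purpose of this paper is to give such a comparison in a sharp form. First, the inequality (\ref{area}) comes from an {\it inclusion}. For any $\SP$ there are Harnack data $\HH$ with the same polygon, depending only on $\tau$, such that
\begin{equation}\label{incl}
\A_\SP\subset \A_\HH,\qquad \rho_\SP\le\rho_\HH
\end{equation}
(Theorem \ref{main1}). Thus (\ref{area}) holds even for the union of all amoebas with a given $\tau$. If $\SP$ is a plane curve, then so is $\HH$.

Second, the deficit
\begin{equation}\label{deficit}
\delta=\pi^2|\Delta|-|\A_\SP|,\qquad \e=\frac{\delta}{\pi^2|\Delta|}\in[0,1],
\end{equation}
controls the distance from $\SP$ to $\HH$. Put
\begin{equation}\label{Psi}
\kappa(T)=\frac6\pi\sum_{k\ge1}\sin\frac{2\pi k}3\,\frac{\tanh kT}{k^2},\quad
D(\e)=\sup_{T>0}\bigl(\kappa(T)-\e T\bigr),\quad
\Psi(\e)=\frac{\pi^2}4\int_0^\e D .
\end{equation}
We prove (Theorem \ref{main2}) that, whatever the genus and the number of marked points,
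\begin{equation}\label{remainder}
\int_{\bbR^2}(\rho_\HH-\rho_\SP)\,dx\le\Psi(\e)\,|\Delta|^2 .
\end{equation}
The function $\Psi$ is optimal on the whole interval $[0,1]$. This is so already for curves with three marked points, and also for plane curves, even if $\HH$ may be replaced by any other Harnack data (Theorem \ref{main3}). In particular,
\begin{equation}\label{linear}
|\A_\SP|+\frac1{m\,|\Delta|}\int_{\bbR^2}(\rho_\HH-\rho_\SP)\,dx\le\pi^2|\Delta|,
\end{equation}
where the best constant $m=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.32306\ldots$ is the Mahler measure of $1+z_1+z_2$, found by Smyth \cite{sm}.

The proofs use an obstacle problem for the Legendre transform of $\rho$. The Monge--Amp\`ere equation with point masses satisfied by this transform for Harnack curves is known from \cite{kos,ko}. Plane Harnack curves were parameterized by their tentacles and holes in \cite{ko,ol}, and the volume under the Ronkin function was considered in \cite{ko}. On arbitrary polygons the equation was studied in harmonic coordinates by Astala, Duse, Prause and Zhong \cite{adpz}. Lemma \ref{conformal} and Proposition \ref{exist} below are versions of that description, proved here in the form we need. Flat obstacles for the Monge--Amp\`ere equation are due to Savin \cite{sa}, and polyhedral ones appear in \cite{mra}. Jin, Tu and Xiong \cite{jtx} used solutions of obstacle problems as extremals in uniform estimates. The extremal polygon in (\ref{remainder}) is a triangle; a different extremal property of triangles, for the Monge--Amp\`ere eigenvalue, was proved by Gu \cite{gu}.

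\section{Amoebas and the Legendre transform of the Ronkin function}

Let $\G$ be a smooth connected compact curve with marked points $p_1,\dots,p_n$, and let $a_1,\dots,a_n$ be nonzero vectors with zero sum that span $\bbR^2$. There is a unique pair of differentials $d\zeta_j=dx_j+i\,dy_j$, $j=1,2$, with imaginary periods, whose only poles are simple ones at the $p_\a$ with residue vectors $a_\a$. The functions $x_j$ are single-valued on $\G_0=\G\setminus\{p_\a\}$. We include their additive constants in the data $\SP$. The amoeba $\A=\A_\SP$ is the image of $\chi=(x_1,x_2):\G_0\to\bbR^2$. In a local coordinate at $p_\a$,
\begin{equation}\label{asym}
\chi=a_\a\log|z|+{\rm const}+O(|z|).
\end{equation}
So $\chi$ is proper, and $\A$ is a closed set asymptotic to $n$ rays.

As in \cite{el}, we take the Hessian formula of \cite{pr,kr}, read in the sense of measures, as the definition of the Ronkin function $\rho=\rho_\SP$:
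\begin{equation}\label{hess}
2\pi\Hess\rho=\chi_*\begin{pmatrix}dx_2\wedge dy_2&-dx_1\wedge dy_2\\-dx_2\wedge dy_1&dx_1\wedge dy_1\end{pmatrix}.
\end{equation}
Equivalently, $2\pi\,d(\p_1\rho)=-\chi_*dy_2$ and $2\pi\,d(\p_2\rho)=\chi_*dy_1$. These currents are closed and the matrix is symmetric, so $\rho$ exists and is unique up to an affine summand.

The matrix in (\ref{hess}) is the cofactor matrix of the Gram matrix of $dx_1,dx_2$. Hence $\rho$ is convex, and {\it it is affine near $x$ if and only if $x\notin\A$}. Let $F$ be the set of critical values of $\chi$, a closed null set. On $\A\setminus F$ the function $\rho$ is smooth, and each preimage of a point contributes to (\ref{hess}) a positive matrix of determinant one. There are at least two preimages, because $\chi$ has degree zero. Minkowski's determinant inequality gives the bound of \cite{pr,kr}:
\begin{equation}\label{lower}
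\det\Hess\rho\ge\pi^{-2}\quad\hbox{on }\A\setminus F,
\end{equation}
with equality only if there are two preimages and their contributions are equal.

The complement of $\A$ has finitely many components. Indeed, $\chi$ is given in finitely many charts by restricted analytic functions and the logarithm, so $\A$ is definable in the o-minimal structure $\bbR_{\rm an,exp}$ \cite{dm}. Let $Q_\SP$ be the set of slopes of $\rho$ on these components, and $\tau_\SP$ the maximum of the corresponding affine functions. The polygon $\Delta_\SP$ is the convex hull of $Q_\SP$. Its boundary is made of the vectors $a_\a$, turned through a right angle and ordered by direction \cite{kr}.

\begin{dfn}
Let $\tau(x)=\max_{q\in Q}(\langle q,x\rangle-c_q)$, where $Q$ is a finite set whose convex hull $\Delta$ has interior points. The data $\SP$ are {\it subordinate} to $\tau$ if, for a suitable choice of the affine summand, $\rho\ge\tau$ everywhere and $\rho=\tau$ outside $\A$.
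\end{dfn}

Any $\SP$ is subordinate to $\tau_\SP$. We write $\varphi^*$ for the Legendre transform, $\p\varphi$ for the subdifferential, and $M\varphi(B)=|\p\varphi(B)|$ for the Monge--Amp\`ere measure in the interior of the domain. Note that $\tau^*$ is the largest convex function on $\Delta$ whose values at the points $q\in Q$ are at most $c_q$.

\begin{lem}\label{legendre}
Let $\SP$ be subordinate to $\tau$. Then $\Delta_\SP=\Delta$, and $\s=\rho^*$ is continuous on $\Delta$ and infinite outside it. One has $\s\le\tau^*$, with equality on $\p\Delta$ and on $Q_\SP\subset Q$. Off $Q_\SP$ the measure $M\s$ has a density $f$, and
\begin{equation}\label{density}
0\le f\le\pi^2,\qquad \int_\Delta f=|\A| .
\end{equation}
\end{lem}
\noindent{\it Proof.} Far out on a generic ray we have $\rho=\tau=\tau_\SP$. Hence these functions have the same recession function, so $\Delta_\SP=\Delta$ and $\s=\infty$ off $\Delta$. On $\Delta$ we have $\s\le\tau^*$, and a finite lower semicontinuous convex function on a polygon is continuous \cite[Theorem 10.2]{ro}. For $q\in Q_\SP$ the functions $\rho$ and $\tau$ agree and have slope $q$ on an open set. So $q\in Q$ and $\s(q)=\tau^*(q)$.

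If a side $I$ of $\Delta$ lies on the line $\langle s,v\rangle=h$, with $v$ an outer normal, then
\begin{equation}\label{side}
\lim_{t\to+\infty}\bigl(\rho(x+tv)-th\bigr)=\max_{s\in I}\bigl(\langle s,x\rangle-\s(s)\bigr),
\end{equation}
and the same holds for $\tau$ and $\tau^*$. By (\ref{asym}), for $x$ off finitely many lines the point $x+tv$ eventually stays outside $\A$. So the two limits agree, and $\s=\tau^*$ on $I$.

By (\ref{lower}) and convexity, $\nabla\rho$ maps $\A\setminus F$ injectively into $\Int\Delta\setminus Q_\SP$, with Jacobian at least $\pi^{-2}$. For a Borel set $B\subset\Int\Delta\setminus Q_\SP$, the set $\p\s(B)$ coincides with the preimage of $B$ under this map, up to a subset of $F$. This gives (\ref{density}). The lemma is proved.

\begin{rem}
For a Laurent polynomial, take for $\G$ the disjoint union of the normalized components of its curve, repeated according to multiplicity, and put $\zeta_j=\log z_j$. By the Poincar\'e--Lelong formula, (\ref{hess}) defines the usual Ronkin function, and $Q_\SP\subset\bbZ^2$ \cite{pr}. Connectedness of $\G$ is used only in the last assertion of Theorem \ref{main1}. So (\ref{incl}) and (\ref{remainder}) cover all polynomials with a two-dimensional Newton polygon.
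\end{rem}

\section{An obstacle problem}

We use the following standard facts on convex functions of two variables (see \cite{fi}).
\begin{itemize}
\item If $M\varphi\ge M\psi$ in a bounded open set, and $\varphi\le\psi$ on its boundary, then $\varphi\le\psi$ inside (the comparison principle). The measure $M\varphi$ is weakly continuous under locally uniform convergence.
\item For bounded measurable $f\ge0$ the equation $M\varphi=f$ is uniquely solvable in a disc with continuous boundary values, and in $\Delta$ with zero boundary values. The latter solution will be denoted by $u_f$. It satisfies $u_f\le0$ and $u_f^2\le C_\Delta\int f$.
\item The absolutely continuous part of $M\varphi$ has density $\det\Hess\varphi$. So the inequality $M\varphi\ge f$ is preserved under maxima, and $M\varphi\ge f$, $M\psi\ge g$ imply $M(\varphi+\psi)\ge(\sqrt f+\sqrt g)^2$.
\item Strictly convex solutions of $M\varphi=\pi^2$ are smooth.
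\end{itemize}

The next lemma goes back to Alexandrov and Heinz. The short argument follows Mooney \cite{mo}.

\begin{lem}\label{strict}
If $M\varphi\ge c>0$ in an open set, then $\varphi$ is strictly convex there. If, in addition, $\varphi$ is continuous up to a straight segment of the boundary and affine on it, then it has no subgradient at the inner points of that segment.
\end{lem}
\noindent{\it Proof.} If either claim fails, we may subtract an affine function and choose coordinates so that $\varphi\ge0$ on $[-2l,2l]\times[0,h_0]$ and $\varphi(s_1,0)=0$. After subtracting a multiple of $s_2$ we have $0\le\varphi(0,h)=o(h)$. By convexity, $\varphi\le o(h)$ on $[-l,l]\times[0,h]$. Comparison with a quadratic polynomial on the inscribed ellipse gives $\varphi(0,h/2)\le o(h)-\sqrt c\,lh/4$, a contradiction. The lemma is proved.

\begin{lem}\label{obstacle}
For bounded measurable $f\ge0$ there is a largest continuous convex function $\s_f\le\tau^*$ on $\Delta$ with $M\s_f\ge f$. It is the only continuous convex $\s\le\tau^*$ such that
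\begin{itemize}
\item[$(*)$] $\s=\tau^*$ on $\p\Delta$, and $M\s-f$ is supported on $\{q\in Q:\s(q)=\tau^*(q)\}$.
\end{itemize}
It decreases as $f$ increases, and
\begin{equation}\label{super}
|\s_f-\s_g|\le-u_{|f-g|},\qquad \s_{cf}\ge\s_f+(\sqrt c-1)u_f\quad(c\ge1).
\end{equation}
\end{lem}
\noindent{\it Proof.} The admissible functions include $\tau^*+u_f$ and are closed under maxima. Their supremum $\s_f$ lies between $\tau^*+u_f$ and $\tau^*$, and is admissible by weak continuity.

Take a closed disc in $\Int\Delta$ that misses $Q$, or a small one centred at a point $q\in Q$ where $\s_f(q)<\tau^*(q)$. Replace $\s_f$ inside it by the solution of $M\varphi=f$ with the same boundary values. The new function is at least $\s_f$, so it keeps all supporting planes at points outside the open disc. Hence it is convex, with Monge--Amp\`ere measure at least $f$. It is at most $\tau^*$ on $Q$, and so everywhere. By maximality it equals $\s_f$, which proves $(*)$.

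If $\s$ satisfies $(*)$, then $\s\le\s_f$. On the open set $\{\s<\s_f\}$ we have $M\s=f\le M\s_f$, so this set is empty by comparison. Monotonicity is clear. Finally, $\s_f+u_{|f-g|}$ is admissible for $g$, and $\s_f+(\sqrt c-1)u_f$ is admissible for $cf$. The lemma is proved.

\medskip
Together with Lemma \ref{legendre} this shows that, for $\SP$ subordinate to $\tau$,
\begin{equation}\label{key}
\rho_\SP=\s_f^*,\quad\hbox{where $f$ satisfies (\ref{density})}.
\end{equation}

\section{The Harnack amoeba containing a given amoeba}

Following \cite{kr}, data are called {\it Harnack} if $\G$ is an $M$-curve, all the marked points lie on one real oval, and their order along it is the order of the corresponding segments of $\p\Delta$. We now show that the largest density allowed in (\ref{key}) is realized by such data.

\begin{lem}\label{conformal}
Let $\s$ be continuous and convex on $\Delta$, piecewise linear on $\p\Delta$, with $M\s$ finite. Suppose that $M\s=\pi^2$ on $\Omega=\Int\Delta\setminus K$, where $K\subset\Int\Delta$ is finite, or compact and convex. Let $v_1,\dots,v_n$ be the vertices of $\Delta$ and the break points of $\s|_{\p\Delta}$, in cyclic order. Then
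\begin{equation}\label{zeta}
\zeta_1=\p_1\s+i\pi s_2,\qquad \zeta_2=\p_2\s-i\pi s_1
\end{equation}
are holomorphic on $\Omega$ in the conformal structure of the metric $\Hess\s$. The outer end of $\Omega$ is conformally bordered by a circle made of $n$ consecutive arcs, on which $s$ has the boundary values $v_1,\dots,v_n$. The $d\zeta_j$ extend across this circle by reflection, with simple poles at the ends of the arcs. Their residue vectors are the vectors $v_{\a+1}-v_\a$ turned through a right angle.
\end{lem}
\noindent{\it Proof.} By Lemma \ref{strict}, $\s$ is smooth on $\Omega$. From $\det\Hess\s=\pi^2$ we get $d\zeta_1\wedge d\zeta_2=0$ and $|d\zeta_1|^2=\p_1^2\s\cdot\Hess\s$. This is the first claim.

Lewy's coordinate $W=\zeta_1+i\zeta_2$ is the gradient of the strictly convex function $\s+\pi|s|^2/2$. Its inverse extends to a continuous map $s:\bbC\to\Delta$, the gradient of the Legendre transform, with fibres $C_s=\pi s+\p\s(s)$. By Lemma \ref{strict}, the fibres over $\p\Delta\setminus\{v_\a\}$ are empty.

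Consider the region of those $x$ for which the $\a$-th of the $n$ numbers $\langle v_\beta,x\rangle-\s(v_\beta)$ is maximal. It is convex, has infinite area, contains no line, and contains $\p\s(v_\a)$. Its interior is covered by $\p\s(v_\a)$ and by the set $\p\s(\Int\Delta)$ of finite area. Thus the $C_{v_\a}$ are disjoint closed convex sets of infinite area containing no line. Their common complement $s^{-1}(\Int\Delta)$ is a simply connected domain bounded by $n$ disjoint curves, each going to infinity in both directions.

By Carath\'eodory's theorem \cite[Chapter 2]{po}, the Riemann map matches these curves with $n$ open arcs that fill the circle except for $n$ points. On the arcs $s$ takes the values $v_\a$. They come in cyclic order, since $s$ is an orientation preserving homeomorphism on a collar of the circle.

The functions $y_j={\rm Im}\,\zeta_j$ are bounded, harmonic and constant on each arc, so the reflection principle applies. Near a common end of two arcs take a coordinate $z$ in a half-disc, and choose $a_\a\in\bbR^2$ so that $y-a_\a\arg z$ has no jump. This function extends harmonically to the disc. Hence $d\zeta-a_\a\,dz/z$ is holomorphic, and (\ref{zeta}) gives the stated value of $a_\a$. The lemma is proved.

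\begin{prop}\label{exist}
For every $\tau$ there are Harnack data $\HH=\HH(\tau)$, subordinate to $\tau$, with $\rho_\HH=\s_{\pi^2}^*$ and $|\A_\HH|=\pi^2|\Delta|$. Their genus is at most the number of points of $Q\cap\Int\Delta$. If $Q\subset\bbZ^2$, then $\HH$ is the normalization of a plane, possibly singular, simple Harnack curve with Newton polygon $\Delta$.
\end{prop}
\noindent{\it Proof.} Apply Lemma \ref{conformal} to $\s=\s_{\pi^2}$, with $K=\{q_1,\dots,q_g\}\subset Q$ the set of atoms of $M\s$. The fibres $C_{q_k}$ are compact convex sets of positive area. So $\Omega$ is conformally a plane domain bounded by $g+1$ circles, with $s=q_k$ on the $k$-th inner circle. Its double $\G$ is an $M$-curve of genus $g$. The $d\zeta_j$ extend to $\G$ by reflection. The $x_j=\p_j\s$ extend as even single-valued functions, so all periods are imaginary. We have obtained Harnack data, whose amoeba is the closure of $\nabla\s(\Omega)$.

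Let us verify (\ref{hess}) for $\rho=\s^*$. On $\nabla\s(\Omega)$ we have $\nabla\rho=s$, and by (\ref{zeta}) each of the two sheets contributes $\pi\Hess\rho$. The rest of the plane is the union of the convex sets $\p\s(q)$, where $q$ is one of the $v_\a$ or $q_k$. Both sides of (\ref{hess}) vanish in their interiors. Neither side charges their boundaries. For the right side, this is because the preimage of these curves is the real locus of $\G$. For the left side, $\rho$ is $C^1$ by Lemma \ref{strict}, so its gradient has no jumps.

On each of these convex sets $\rho=\langle q,x\rangle-\tau^*(q)\le\tau$, while $\rho\ge\tau$ everywhere. Hence $\HH$ is subordinate to $\tau$, and $|\A_\HH|=M\s(\Omega)=\pi^2|\Delta|$.

If $Q\subset\bbZ^2$, the functions $z_j=e^{\zeta_j}$ are real on the border of $\Omega$, so they extend meromorphically to $\G$. A generic fibre of $\chi$ is a pair of conjugate points, at which $(z_1,z_2)$ takes different values. Thus $\G$ is mapped birationally onto a real plane curve with amoeba $\A_\HH$ and Newton polygon $\Delta$. Its amoeba has maximal area, so it is a Harnack curve by \cite{mr}. The proposition is proved.

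\begin{theo}\label{main1}
Let $\SP$ be subordinate to $\tau$, for instance $\tau=\tau_\SP$, and let $\HH=\HH(\tau)$. Then
$$\rho_\SP\le\rho_\HH,\qquad \A_\SP\subset\A_\HH,\qquad |\A_\HH\setminus\A_\SP|=\delta .$$
Every point of $\A_\HH$ is within distance $\sqrt{2\delta/\pi}$ of $\A_\SP$. If $\delta=0$, then $\SP$ is isomorphic to $\HH$.
\end{theo}
\noindent{\it Proof.} By (\ref{key}) and monotonicity, $\tau\le\rho_\SP\le\rho_\HH$. Near a point $x\notin\A_\HH$ the outer two functions are equal and affine. Then $\rho_\SP$ is affine near $x$, and so $x\notin\A_\SP$. This proves the inclusion, and with it the formula for $\delta$.

Suppose that an open disc $B$ of radius $r$ centred at $x\in\A_\HH$ misses $\A_\SP$. On $B$ the functions $\rho_\SP$ and $\tau$ coincide with an affine function $\ell\le\rho_\HH$. The set $B\setminus\A_\HH$ lies in the interior of $\{\rho_\HH=\ell\}$, which is convex and does not contain $x$. So half of $B$ lies in $\A_\HH\setminus\A_\SP$, and $\pi r^2/2\le\delta$.

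If $\delta=0$, then $f=\pi^2$ and $\rho_\SP=\rho_\HH$, so equality holds in (\ref{lower}). A regular value in $\A_\SP$ then has two preimages, each contributing $\pi\Hess\rho$. They have opposite signs of the Jacobian, that is, opposite signs of ${\rm Im}\,R$, where $R=d\zeta_1/d\zeta_2$ is a nonconstant meromorphic function. On the positive sheet $dy_1=\pi\,d(\p_2\rho)$ and $dy_2=-\pi\,d(\p_1\rho)$. The same holds for $\HH$, so there is a local biholomorphism between the two curves that preserves $\chi$ and $R$. Its graph lies in an irreducible component of the algebraic correspondence $R_\SP=R_\HH$, and $\chi_\SP=\chi_\HH$ along this component. A generic point of either curve is determined by $\chi$ and the sign of ${\rm Im}\,R$. Hence the component is the graph of an isomorphism. The theorem is proved.

\section{The remainder term}

The proof of (\ref{remainder}) has three steps. We get rid of $\tau$, then find the worst density $f$, and finally the worst polygon. Put
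$$V(f)=\int_{\bbR^2}(\s_f^*-\tau)\,dx,\qquad J(f)=-\int_\Delta\s_f\,f\,ds-V(f).$$
Let $Z_f$ be the union of $\p\Delta$ and the set of those $q\in Q$ where $\s_f=\tau^*$. Off $Z_f$, the image of Lebesgue measure under $s(x)=\nabla\s_f^*(x)$ is $f\,ds$. The integrand of $V$ is bounded and vanishes when $s(x)\in Z_f$, so $V(f)$ is finite. When $\tau$ is the support function of $\Delta$, we have $\s_f=u_f$, and we write $V_0$, $J_0$.

\begin{lem}\label{reduce}
For all bounded $f,g\ge0$,
\begin{equation}\label{subgrad}
J(f)\ge J(g)-\int_\Delta\s_g\,(f-g)\,ds .
\end{equation}
Moreover, $V_0(f)=\frac12J_0(f)=-\frac13\int u_ff\,ds$, and for $f\le g$
\begin{equation}\label{red}
V(g)-V(f)\le V_0(g)-V_0(f).
\end{equation}
\end{lem}
\noindent{\it Proof.} For almost all $x$ we have $\s_g^*(x)-\s_f^*(x)\ge(\s_f-\s_g)(s(x))$. The right side is nonnegative when $s(x)\in Z_f$. Hence $V(g)-V(f)\ge\int(\s_f-\s_g)f\,ds$, which is (\ref{subgrad}).

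Exchanging $f$ and $g$ and using the first bound in (\ref{super}), we see that along a segment of densities $f_r$ the derivative of $J$ is $-\int\s_{f_r}\dot f_r\,ds$. Since $u_{rf}=\sqrt r\,u_f$, this gives the formulas for $J_0$ and $V_0$. It also gives
$$V(f)=\frac d{dc}\,\frac{J(cf)}c\,\Big|_{c=1}.$$
Now let $f_r=f+r(g-f)$ and $c\ge1$. By the second bound in (\ref{super}),
\begin{align*}
\frac{J(cg)-J(cf)}c&=-\int_0^1\!\!\int_\Delta\s_{cf_r}\,(g-f)\,ds\,dr\\
&\le J(g)-J(f)+(\sqrt c-1)\bigl(J_0(g)-J_0(f)\bigr).
\end{align*}
The two sides agree at $c=1$. Comparing their right derivatives we get (\ref{red}). The lemma is proved.

\medskip
Let $e(\e)$ be the infimum of $V_0(f)$ over the densities with $0\le f\le\pi^2$ and $\int f=(1-\e)\pi^2|\Delta|$.

\begin{lem}\label{flat}
For $0<\e<1$ the infimum is attained. For any minimizer $f$ put $w=u_f$, $\lambda=-\min w$ and $K=\{w=-\lambda\}$. Then $f=0$ a.e.\ on $K$, $f=\pi^2$ a.e.\ off $K$, and $|K|=\e|\Delta|$. For any choice of minimizers,
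\begin{equation}\label{e}
e(0)-e(\e)=\frac{\pi^2|\Delta|}2\int_0^\e\lambda(\e')\,d\e',\qquad 0\le\e\le1 .
\end{equation}
\end{lem}
\noindent{\it Proof.} By (\ref{subgrad}), $J_0$ is a supremum of continuous affine functionals on a weakly compact convex subset of $L^2(\Delta)$. So it is convex, and a minimizer $f$ exists. Differentiating along segments, we see that $g=f$ also minimizes $\int(-w)g\,ds$ on this set. Hence there is a number $\lambda$ such that $f=\pi^2$ a.e.\ on $\{w>-\lambda\}$ and $f=0$ a.e.\ on $\{w<-\lambda\}$. It is positive, because $f\ne0$. The set $\{w<-\lambda\}$ is empty, by comparison with a constant. So $K=\{w=-\lambda\}$ is convex, and $f=Mw=0$ in its interior. This gives $|K|=\e|\Delta|$.

For any $0\le g\le\pi^2$ it follows that $J_0(g)-J_0(f)\ge\int(-w)(g-f)\ge\lambda\int(g-f)$. Thus $-\pi^2|\Delta|\lambda/2$ is a subgradient of the convex function $e$ at $\e$. By (\ref{subgrad}), $J_0$ is Lipschitz in $L^1$ on densities bounded by $\pi^2$. So $e$ is continuous on $[0,1]$, and (\ref{e}) follows. The lemma is proved.

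\medskip
It remains to bound $\lambda$. For that we need two facts about the function
$$\phi_T(\theta)=\sum_{k\ge1}\frac{\tanh kT}{k^2}\,\sin k\theta .$$
For $T=\infty$ the inequality of the next lemma is the classical fact that the regular ideal tetrahedron has the largest volume (see \cite{mi}).

\begin{lem}\label{kernel}
If $\omega_i\ge0$ and $\omega_1+\omega_2+\omega_3=2\pi$, then $\sum_i\phi_T(\omega_i)\le3\phi_T(2\pi/3)=\frac\pi2\kappa(T)$. The function $\kappa$ is concave and increases from $0$ to $4m$.
\end{lem}
\noindent{\it Proof.} Let $\mu_j=(j+\frac12)\pi/T$, $j\ge0$. We have
$$\frac{\tanh kT}k=\frac2T\sum_j\frac1{k^2+\mu_j^2},\qquad
\sum_{k\ge1}\frac{\cos k\theta}{k^2+\mu^2}=\frac{\pi\cosh\mu(\pi-\theta)}{2\mu\sinh\mu\pi}-\frac1{2\mu^2}\quad(0\le\theta\le2\pi).$$
So $\phi_T'$ is symmetric about $\pi$ and strictly decreasing on $(0,\pi]$. In particular $\phi_T>0$ on $(0,\pi)$. The sum $\sum\phi_T(\omega_i)$ vanishes on the boundary of the simplex, so its maximum is interior. There the three values $\phi_T'(\omega_i)$ are equal. Since $\omega_i+\omega_j<2\pi$ for $i\ne j$, the $\omega_i$ are equal.

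Next, $\kappa''(T)=\frac{12}\pi G'(2\pi/3)$, where
$$G(\theta)=\sum_{k\ge1}\frac{\tanh kT}{k\cosh^2kT}\cos k\theta .$$
As $\cosh kT=\prod_j(1+k^2/\mu_j^2)$, the function $G$ is a limit of repeated convolutions of $\phi_T'$ with positive multiples of the periodic kernels $\cosh\mu_j(\pi-|\theta|)$. Convolution on the circle preserves the class of even functions that do not increase on $(0,\pi)$. Hence $\kappa''\le0$. Finally, $\kappa(0)=0$ and $\kappa(\infty)=\frac{3\sqrt3}\pi L(2,\chi_{-3})=4m$, and a bounded concave function on a half-line cannot decrease. The lemma is proved.

\begin{lem}\label{triples}
Let $s(\theta)=\sum_{k\in\bbZ}c_ke^{ik\theta}$ be a smooth positively oriented parameterization of a convex curve, and put $b_k=|c_k|^2-|c_{-k}|^2$. Then
$$\pi\sum_{k\ge1}b_k\tanh kT\le\kappa(T)\,E,$$
where $E=\pi\sum_{k\ge1}kb_k$ is the enclosed area.
\end{lem}
\noindent{\it Proof.} We decompose both sides over triples of points. (A decomposition over triples is used in \cite{ko} for the Jacobi matrix of the boundary map of rational Harnack curves.) Let $L$ be the length of the curve, and let $L\,\Lambda(\theta_1,\theta_2,\theta_3)$ be the determinant with rows $(|s'|,s_1',s_2')(\theta_i)$. The function $\Lambda$ is antisymmetric. By convexity it is nonnegative on the set $X$ of cyclically ordered triples. Since the curve is closed, $\int\Lambda\,d\theta_3=s'(\theta_1)\wedge s'(\theta_2)$. Therefore, for a bounded odd function $\phi=\sum\beta_k\sin k\theta$,
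\begin{align*}
2\pi^2\sum_{k\ge1}k^2\beta_kb_k&=\iint\phi(\theta_2-\theta_1)\;s'(\theta_1)\wedge s'(\theta_2)\,d\theta_1d\theta_2\\
&=\frac23\int_X\Lambda\cdot\bigl(\phi(\theta_2-\theta_1)+\phi(\theta_3-\theta_2)+\phi(\theta_1-\theta_3)\bigr).
\end{align*}
For $\beta_k=1/k$ we have $\phi=(\pi-\theta)/2$ on $(0,2\pi)$, so the bracket equals $\pi/2$ on $X$. For $\phi=\phi_T$ it is at most $\frac\pi2\kappa(T)$. The lemma is proved.

\begin{lem}\label{depth}
In Lemma \ref{flat} one has $\lambda\le\frac12|\Delta|D(\e)$. If $\Delta$ is a triangle, equality holds for some minimizer.
\end{lem}
\noindent{\it Proof.} First we show that $\p w(K)=\{0\}$. Since $w^*(0)=\lambda>0$, points near $0$ do not belong to $\p w(\p\Delta)$. The set $\p w(K)$ is null, and at the remaining points near $0$ we have $\det\Hess w^*=\pi^{-2}$. By Lemma \ref{strict}, $w^*$ is strictly convex near $0$. But a nonzero $x\in\p w(K)$ would make $w^*$ affine on $[0,x]$. Hence $\p w(K)=\{0\}$, and $\nabla w\to0$ at $K$.

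Fix $0<\eta<\lambda$. The level curve $w=-\eta$ is smooth and convex. In the structure of Lemma \ref{conformal}, the ring $\{-\lambda<w\le-\eta\}$ is a cylinder $0\le t<T$, $\theta\in\bbR/2\pi\bbZ$, and $s$ is smooth up to $t=0$. We direct $\theta$ counterclockwise. Here $T<\infty$, since otherwise the bounded harmonic map $s$ would have a limit at the inner end, while $K$ is not a point. At $t=T$ the real parts of the functions (\ref{zeta}) vanish. By reflection, $s$ is smooth up to $t=T$ and $\p_ts=0$ there. Thus
$$s=\sum_{k\in\bbZ}c_k\frac{\cosh k(T-t)}{\cosh kT}\,e^{ik\theta},\qquad
E(t)=\pi\sum_{k\ge1}kb_k\frac{\cosh^2k(T-t)}{\cosh^2kT},$$
where $E(t)$ is the area enclosed by the curve $s(t,\cdot)$, and $E(T)=|K|$.

The map $s$ is harmonic, and conformal for the metric $\Hess w$. So the Laplacian of $w\circ s$ equals
$$\Hess w(s_t,s_t)+\Hess w(s_\theta,s_\theta)=2\pi|s_t\wedge s_\theta| .$$
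The mean $\bar w(t)$ of $w\circ s$ over $\theta$ therefore satisfies $\bar w''=-E'$ and $\bar w'(T)=0$. Integrating twice we get
\begin{equation}\label{lambda}
\lambda-\eta=\int_0^T\bigl(E(t)-|K|\bigr)dt=\frac\pi2\sum_{k\ge1}b_k\tanh kT-\frac{T|K|}2 .
\end{equation}
By Lemma \ref{triples} this is at most $\frac12|\Delta|(\kappa(T)-\e T)\le\frac12|\Delta|D(\e)$. It remains to let $\eta\to0$.

Let $\Delta$ be a triangle. By convexity of $V_0$ there is a minimizer invariant under the affine map that permutes the vertices cyclically. By Lemma \ref{conformal} the whole ring $\Int\Delta\setminus K$ is a cylinder $0<t<T$, and $s(0,\theta)$ is a step function whose values are the three vertices. The symmetry acts on the cylinder conformally, hence by a rotation, so the steps have equal lengths. Computing the Fourier coefficients we find
$$b_k=\frac{6|\Delta|}{\pi^2k^2}\sin\frac{2\pi k}3 .$$
The derivation of (\ref{lambda}) applies with $\eta=0$. It gives $\lambda=\frac12|\Delta|(\kappa(T)-\e T)$, while $E(T)=|K|$ reads $\kappa'(T)=\e$. Since $\kappa$ is concave, $\lambda=\frac12|\Delta|D(\e)$. The lemma is proved.

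\begin{theo}\label{main2}
Let $\SP$ be subordinate to $\tau$, and let $\HH=\HH(\tau)$. Then
$$\int_{\bbR^2}(\rho_\HH-\rho_\SP)\,dx\ \le\ \Psi(\e)\,|\Delta|^2\ \le\ m\,|\Delta|\,\delta .$$
\end{theo}
\noindent{\it Proof.} By (\ref{key}) and Proposition \ref{exist} the integral equals $V(\pi^2)-V(f)$. Lemmas \ref{reduce}, \ref{flat} and \ref{depth} give
\begin{equation}\label{chain}
V(\pi^2)-V(f)\le V_0(\pi^2)-V_0(f)\le e(0)-e(\e)\le\Psi(\e)|\Delta|^2 .
\end{equation}
By Lemma \ref{kernel}, $D\le4m$, so $\Psi(\e)\le\pi^2m\e$. The theorem is proved.

\section{Curves with three marked points}

In this section $\Delta$ is the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. It corresponds to the residue vectors $(1,0)$, $(0,1)$, $(-1,-1)$ at three points $p_1,p_2,p_3$. The extremal function $w$ of Lemma \ref{depth} comes from a surface with boundary. We shall close this surface up by a gluing which mixes the boundary so well that harmonic functions are nearly constant on it.

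For any data $\SP$ put
$${\rm dist}(\SP)=|\Delta_\SP|^{-2}\inf\int_{\bbR^2}|\rho'-\rho_\SP|\,dx,$$
where $\rho'$ runs over the Ronkin functions of all Harnack data, with all choices of the affine summand.

\begin{theo}\label{main3}
For every $\e\in[0,1]$ there are data $\SP_N$ with three marked points such that $\e(\SP_N)\to\e$ and ${\rm dist}(\SP_N)\to\Psi(\e)$. There is also a sequence of polynomials with these two properties, whose Newton polygons are multiples of $\Delta$.
\end{theo}
\noindent{\it Proof.} By continuity of $\Psi$ we may assume that $0<\e<1$. Let $w$ be the symmetric extremal of Lemma \ref{depth}, and put $u=u_{\pi^2}$. By Lemmas \ref{flat} and \ref{depth},
\begin{equation}\label{model}
\int_{\bbR^2}(u^*-w^*)\,dx=e(0)-e(\e)=\Psi(\e)|\Delta|^2 .
\end{equation}

{\it The curves.} Double the cylinder of Lemma \ref{depth} across $t=0$, and call the result $Y=\{|t|\le T\}$. By Lemma \ref{conformal}, $\nabla w$ extends to an even harmonic map $\chi_\infty$ on $Y$, with logarithmic poles at three points $p_1,p_2,p_3$ of the circle $t=0$ and with the residues above. It is smooth up to $\p Y$ and vanishes there. Formula (\ref{hess}) holds for $\chi_\infty$ and $w^*$, by the argument of Proposition \ref{exist}. The one additional point $x=0$ carries no mass on either side.

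Cut the circle into $N^2$ equal arcs $I_{jk}$, $0\le j,k<N$, starting at $2\pi(j/N+k/N^2)$. Let $\iota_N$ be the involution that translates $I_{jk}$ onto $I_{kj}$. For each $h\in L^2$ the functions $h\circ\iota_N$ converge weakly to the mean of $h$. For continuous $h$ and continuous test functions this is the convergence of Riemann sums, and the general case follows by density. Glue $(T,\theta)$ to $(-T,\iota_N\theta)$. We obtain a closed flat surface with finitely many cone points, hence a compact Riemann surface $\G_N$. Together with the points $p_\a$ and their residues it defines data $\SP_N$, with amoeba map $\chi_N$.

{\it Convergence of the maps.} The difference $\xi_N=\chi_N-\chi_\infty$ is harmonic inside $Y$, continuous on $\G_N$, and of finite energy. Choose the additive constants so that it has zero mean on $\p Y$. In Green's formula the terms with the normal derivative of $\chi_N$ cancel under the gluing, so
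\begin{equation}\label{green}
\int_Y|\nabla\xi_N|^2=-\int_{\p Y}\langle\xi_N,\p_n\chi_\infty\rangle .
\end{equation}
By the trace and Poincar\'e inequalities, $\xi_N$ is bounded in $H^1(Y)$. So its traces $\xi_N^\pm$ on $t=\pm T$ are precompact in $L^2$. They satisfy $\xi_N^\mp=\xi_N^\pm\circ\iota_N$. Hence, for any limit pair, each of the two functions equals the mean of the other. By the normalization both vanish. Now (\ref{green}) shows that $\xi_N\to0$ in $H^1(Y)$, and so locally uniformly inside $Y$. The maximum principle on the part $|t|\ge T/2$ of $\G_N$ shows that the $\chi_N$ are uniformly bounded there. We have obtained two properties:
\begin{itemize}
\item[(a)] away from the $p_\a$ the maps converge in $H^1$, and locally uniformly off a closed null set;
\item[(b)] the amoebas stay within a fixed distance of three rays, and the preimages of any compact set eventually avoid a fixed neighbourhood of the $p_\a$.
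\end{itemize}

{\it Convergence of the Ronkin functions.} By (a) and (b) the right sides of (\ref{hess}) converge weakly. By (b), for each vertex $v$ of $\Delta$ there is a fixed sector on which the Ronkin function $\rho_N$ of $\SP_N$ is affine. Normalize $\rho_N$ to vanish on the sector of the vertex $0$. Then its polygon is $\Delta$, and it equals $\langle v,x\rangle-\rho_N^*(v)$ on the sector of $v$. The $\rho_N$ are uniformly Lipschitz, so $\rho_N\to w^*$ locally uniformly, and $\gamma_N:=\max_v\rho_N^*(v)\to0$. The map $\chi_\infty$ is a diffeomorphism on $0<t<T$. Thus every compact subset of the image of this ring lies in $\A_{\SP_N}$ for large $N$, which gives
\begin{equation}\label{limsup}
\limsup\e(\SP_N)\le\e .
\end{equation}

{\it The distance.} Let $\rho'$ come from Harnack data, with $\rho'-\rho_N$ integrable. This difference is Lipschitz, so it tends to zero at infinity. Hence the polygon of $\rho'$ is $\Delta$, and by (\ref{side}) we have $(\rho')^*=\rho_N^*\le\gamma_N$ on $\p\Delta$. Harnack data give equality in (\ref{area}) \cite[Theorem 4.5]{kr}, so $M(\rho')^*\ge\pi^2$ by Lemma \ref{legendre}. By comparison $(\rho')^*\le u+\gamma_N$, that is, $\rho'\ge u^*-\gamma_N$. Fatou's lemma and (\ref{model}) give
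$$\liminf{\rm dist}(\SP_N)\ge|\Delta|^{-2}\liminf\int(u^*-\gamma_N-\rho_N)_+\,dx\ge\Psi(\e).$$
On the other hand, ${\rm dist}(\SP_N)\le\Psi(\e(\SP_N))$ by Theorem \ref{main2}. The function $\Psi$ is strictly increasing, since $D=2\lambda/|\Delta|>0$ on $(0,1)$. Together with (\ref{limsup}) this proves the first assertion.

{\it Plane curves.} Fix $N$ and small discs $U_j$ around $p_j$ on $\G_N$, $j=1,2$. By Jacobi inversion, the effective divisors in $U_j$ of degree equal to the genus fill a subset of the Jacobian with interior points. The Jacobian is a compact connected group. So for all large $d$ every divisor class of degree $d$ contains an effective divisor supported in $U_j$. Thus there are meromorphic functions $z_j$ with polar divisor $d\,p_3$ and all zeros in $U_j$.

Up to a constant, $d^{-1}\log|z_j|$ is an average of harmonic functions with residue $1$ at a point of $U_j$ and residue $-1$ at $p_3$. With a suitable constant, its difference from $x_j$ tends to zero as the discs shrink, uniformly outside any neighbourhood of $p_j$. Near $p_j$ it is subharmonic, so on a fixed disc it is bounded above by its boundary values. Hence the maps $d^{-1}(\log|z_1|,\log|z_2|)$ define data with polygon $\Delta$ that converge to $\SP_N$ in the sense of (a) and (b). As above, their Ronkin functions converge, and the area is lower semicontinuous. The argument for the distance therefore applies to a diagonal sequence.

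Finally, multiplying $\chi$ by $d$ replaces $\A$, $\Delta$, $\rho(x)$ by $d\A$, $d\Delta$, $d^2\rho(x/d)$. This changes neither $\e$ nor ${\rm dist}$. It produces the amoeba and the Ronkin function of the polynomial defining the divisor $(z_1,z_2)_*\G_N$. The theorem is proved.

\medskip
Since $D(\e)\to4m$ as $\e\to0$, we have $\Psi(\e)/\e\to\pi^2m$. This gives:

\begin{cor}
The constant $m$ in (\ref{linear}) cannot be decreased, even for plane curves.
\end{cor}

\section{Concluding remarks}

{\it Solid amoebas.} Suppose that the complement of $\A_\SP$ has no bounded components. Then $Q_\SP\subset\p\Delta$, and $\tau_\SP$ is determined, up to an affine summand, by the asymptotes of the tentacles and their residues. The data $\HH(\tau_\SP)$ have genus zero. By Theorem \ref{main1}, the union of all solid amoebas with given weighted asymptotes is itself one of them, namely the amoeba of Harnack data on the Riemann sphere.

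\medskip
{\it The endpoint $\e=1$.} For the triangle of Section 6, $u_{\pi^2}$ is the surface tension of lozenge tilings \cite{kos},
$$u_{\pi^2}=-\frac1{2\pi}\sum_{i=1}^3\sum_{k\ge1}\frac{\sin2\pi ks_i}{k^2},\qquad s_3=1-s_1-s_2 .$$
Hence $V_0(\pi^2)=-\frac{\pi^2}3\int u_{\pi^2}=\zeta(3)/4$, where $\zeta$ is now Riemann's function, and so $\Psi(1)=\zeta(3)$. Taking $f=0$ in (\ref{chain}) we obtain, for arbitrary data,
$$\int_{\bbR^2}(\rho_\SP-\tau_\SP)\,dx\le\zeta(3)\,|\Delta_\SP|^2,$$
with equality for the line $1+z_1+z_2=0$.

\medskip
{\it Fixed genus.} The construction in Theorem \ref{main3} puts no bound on the genus or on the degree. We have not determined the best remainder when one of them is fixed.

\end{document}
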